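\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{corollaryABC}[theoremABC]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Mbar}{\overline M}
\newcommand{\Hs}{H_{\sigma_2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
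\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Pointed Kontsevich spaces of Lagrangian Grassmannians]{Cones of divisors and automorphisms of pointed Kontsevich spaces of Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Massarenti and Wu described the birational geometry of the space of one--pointed conics in $\LG(n,2n)$. We treat stable maps of any degree $d\ge2$ with any number $k\ge1$ of markings. For $d\le n$ we compute the effective cone in terms of that of $\Mbar_{0,k+1}$, and we show that the description found for conics persists exactly when $d\le n$ and $k\le4$. In all degrees we describe the nef cone, classify the Fano and weak Fano cases, and prove that the automorphism group is $\PSp_{2n}\times S_k$.
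\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The divisor theory of Kontsevich spaces with homogeneous target is best understood in the absence of markings. Coskun, Harris and Starr \cite{CHS08} found the effective cone of $\Mbar_{0,0}(\PP^r,d)$ for $r\ge d$, and Coskun and Starr \cite{CS06} did the same for large Grassmannians. The nef cone of $\Mbar_{0,k}(\PP^r,d)$ was reduced to that of $\Mbar_{0,k+d}/S_d$ in \cite{CHS09}. Corniani and Massarenti \cite{CM} studied unpointed conics in Lagrangian Grassmannians. More recently, Kwon and Perrin \cite{KwP} decided which Hilbert schemes of conics on homogeneous spaces of Picard rank one are spherical, and Massarenti \cite{Mas26} proved that $\Mbar_{0,0}(\PP^r,4)$ is of Fano type.

In the pointed case, Fang, Massarenti and Wu \cite{FMW} realized a Kausz--type compactification $\mathcal{TL}_n$ of the symmetric matrices as an evaluation fiber of $\Mbar_{0,3}(\LG(n,2n),n)$. From $\mathcal{TL}_2$ they obtained the effective and nef cones, the Fano range and the automorphisms of $\Mbar_{0,1}(\LG(n,2n),2)$ \cite[Theorem C]{FMW}, and they proposed to study the degrees $d\le n$. In this paper we extend their theorem to
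\[
M:=\Mbar_{0,k}(\LG(n,2n),d),\qquad n\ge2,\quad d\ge2,\quad k\ge1 .
\]

We first name the divisors involved. Let $H$ be the Pl\"ucker class, $H_a:=\ev_a^*H$, and let $\psi_a$ be the cotangent class at the marking $x_a$. Let $\Hs$ and $T$ be the incidence and tangency classes, and let $U:=\Hs-\frac12T$ be the \emph{unbalanced class}. For $d=2$, the class $2U$ is the unbalanced divisor of \cite{FMW}. For $A\subset\{2,\dots,k\}$, let $\Delta_{A,i}$ be the boundary divisor on which the component not containing $x_1$ has degree $i$ and carries the markings in $A$. Finally, let $\Sigma\subset\LG(n,2n)$ be a Schubert divisor. A prime divisor $Z\subset M_{0,k+1}$ has a \emph{norm} $N_Z\subset M$, defined by the condition that $(x_1,\dots,x_k,t)\in Z$ for one of the $d$ points $t\in f^{-1}(\Sigma)$. Its equation and class are given in Section~\ref{Sec2}.

\begin{theoremABC}\label{thm:A}
The following holds for all $n,d\ge2$ and $k\ge1$.
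\begin{enumerate}
\item There is an inclusion
\[
\Eff(M)\subset\bigl\langle H_1,\dots,H_k,\ U,\ \Delta_{A,i},\ N_Z\bigr\rangle ,
\]
which is an equality if and only if $d\le n$. It suffices to let $Z$ run through any set of prime divisors whose closures, together with the boundary, generate $\Eff(\Mbar_{0,k+1})$.
\item We have $\Eff(M)=\langle H_1,\dots,H_k,U,\Delta_{A,i}\rangle$ if and only if $d\le n$ and $k\le4$. For $d\le n$ and $k=5$, the cone is obtained by adding the norms of the fifteen Keel--Vermeire divisors.
\item For $k=1$, the pseudoeffective cone is simplicial if and only if $d\le n$.
\end{enumerate}
\end{theoremABC}

The case $(k,d)=(1,2)$ is the effective cone found in \cite{FMW}, and the case $(k,d)=(3,n)$ is the total space of their family of varieties $\mathcal{TL}_n$. Part (3) shows that for $d>n$ no replacement of $U$ by another class can save the statement for conics.

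To prove the inclusion, we write a rational curve as a symmetric transfer function. This turns divisors into polynomials in its poles and residues. Discriminants then eliminate all poles but one, while keeping control of the divisor class.

\begin{theoremABC}\label{thm:B}
Let $\Delta$ be the total boundary of $M$.
\begin{enumerate}
\item There is an injective linear map $j\colon N^1(\Mbar_{0,k+d}/S_d)\to N^1(M)$ such that
\[
\Nef(M)=\langle H_1,\dots,H_k,\Hs,T\rangle\times j\bigl(\Nef(\Mbar_{0,k+d}/S_d)\bigr).
\]
\item We have $-K_M\equiv\Hs+(n+1)U+2\Delta-\sum_a\psi_a$. The variety $M$ is Fano if and only if $(k,d)=(1,2)$ and $3\le n\le5$. It is weak Fano if and only if $d=2$, $k\le2$ and $n+k\le7$.
\item If $d\le3$ and $k+d\le5$, then $M$ is of Fano type, hence a Mori dream space, for every $n$.
\end{enumerate}
\end{theoremABC}

Part (1) is proved by the method of \cite{CHS09}. Part (2) corrects the case $n=2$ of \cite[Theorem C]{FMW}; see Remark~\ref{rem:n2}.

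\begin{theoremABC}\label{thm:C}
For all $n,d\ge2$ and $k\ge1$ we have $\Aut(M)\cong\PSp_{2n}\times S_k$.
\end{theoremABC}

For projective targets, the identity component of $\Aut(\Mbar_{0,k}(\PP^r,r))$ was computed in \cite{Mas16} when $r\ge3$ and $k\ge r+2$. The proof of Theorem~\ref{thm:A} also applies to orthogonal Grassmannians.

\begin{corollaryABC}\label{cor:D}
For $4\le 2d\le n$ and $k\ge1$, the effective cone of $\Mbar_{0,k}(\OG^+(n,2n),d)$ is generated by the classes $H_a$, $U$, $\Delta_{A,i}$ and $N_Z$. The norms are not needed when $k\le4$.
\end{corollaryABC}

We do not determine the extremal rays of $\Eff(M)$ for $d>n$, nor the Mori dream property outside the range of Theorem~\ref{thm:B}(3).

\subsection*{Organization of the paper}
Section~\ref{Sec1} contains preliminaries, and Section~\ref{Sec2} translates divisors into polynomials. Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and Corollary~\ref{cor:D} are proved in Sections~\ref{Sec3}, \ref{Sec4}, \ref{Sec5} and \ref{Sec6}, respectively.

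\subsection*{Notation and conventions}
The ground field is $\C$. We put $X:=\LG(n,2n)$, with tautological bundle $\cS\subset\C^{2n}\otimes\OO_X$, and identify $X\setminus\Sigma$ with the space $\Sym_n$ of symmetric matrices. We abbreviate $\psi:=\psi_1$ and $\Delta_i:=\Delta_{\emptyset,i}$. Divisor classes have rational or real coefficients and are computed on the moduli stack.

\section{Preliminaries}\label{Sec1}

By \cite{FP97,KP01}, the stack of stable maps to $X$ is smooth and irreducible of dimension $\dim X+(n+1)d+k-3$. Its boundary has normal crossings, with irreducible components $\Delta_{A,i}$. The coarse space $M$ is projective and unirational with quotient singularities, so $\Pic(M)_\Q=N^1(M)_\Q$. By homogeneity each $\ev_a$ is Zariski locally trivial. Hence its fibers are irreducible and $\ev_a^*\Sigma$ is a prime divisor.

Let $\pi$ be the universal curve, $\omega$ its relative dualizing class and $\sigma$ its first section. We keep the letters $H$ and $\cS$ for pullbacks under the universal map. Then
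\[
\Hs=\tfrac12\pi_*(H^2),\qquad T=\pi_*(H^2+H\omega),\qquad U=-\tfrac12\pi_*(H\omega).
\]
In genus zero, Grothendieck--Riemann--Roch reads
\begin{equation}\label{GRR}
c_1(R\pi_*\mathcal F)=\pi_*\bigl(\ch_2(\mathcal F)-\tfrac12c_1(\mathcal F)\,\omega\bigr).
\end{equation}
Since $\C^{2n}/\cS\cong\cS^\vee$, we have $\ch_2(\cS)=0$. Thus $U=-c_1(R\pi_*\cS)$.

\begin{lemma}\label{lem:rel}
We have
\[
U\equiv\frac d2\psi+H_1-\frac12\sum i\,\Delta_{A,i},\qquad \Hs\equiv dU+\frac12\sum i(d-i)\Delta_{A,i}.
\]
\end{lemma}

\begin{proof}
We may discard curves with more than one node. Let $E_{A,i}$ be the divisor swept out over $\Delta_{A,i}$ by the components not containing $x_1$. Comparing degrees on the components of the fibers, and then restricting to $\sigma$, gives
\[
H=d\sigma-\sum iE_{A,i}+\pi^*(H_1+d\psi),\qquad \omega=-2\sigma+\sum E_{A,i}-\pi^*\psi .
\]
Now use $\pi_*\sigma^2=-\psi$, $\pi_*E_{A,i}^2=-\Delta_{A,i}$ and $\sigma E_{A,i}=0$.
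\end{proof}

The next statement is classical in systems theory \cite{Kal65,YT66,MH78}; see also \cite{HRW06}. Let $\mathcal R\subset\Sym_d\times\Mat_{n\times d}$ be the open set of pairs $(\tau,v)$ such that no eigenvector of $\tau$ lies in $\ker v$.

\begin{proposition}\label{prop:real}
The formula $f(z)=c+v(z-\tau)^{-1}v^\top$ defines a surjective morphism from $\Sym_n\times\mathcal R$ to the smooth variety of degree $d$ maps $f\colon\PP^1\to X$ with $f(\infty)\notin\Sigma$. Its fibers are the $\mathrm O_d$--orbits, and $f^*\Sigma$ has equation $\det(z-\tau)$. The complement of $\mathcal R$ has codimension at least two.
\end{proposition}

\begin{proof}
The Pl\"ucker degree of $f$ is its McMillan degree \cite{MH78}. By \cite{Kal65}, $f$ has a controllable and observable realization $c+v(z-\tau)^{-1}b$ of size $d$, unique up to a unique base change, and its polar divisor is given by $\det(z-\tau)$. Conversely, every such realization has degree $d$. Applying uniqueness to $f=f^\top$ gives a unique invertible $g$ with $b=gv^\top$, $v=b^\top g^{-1}$ and $\tau g=g\tau^\top$. The matrix $g^\top$ satisfies the same equations, so $g$ is symmetric. The bases in which $g=1$ form an $\mathrm O_d$--torsor. In such a basis, controllability and observability both mean $(\tau,v)\in\mathcal R$.

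The matrices in $\Sym_d$ with an eigenspace of dimension at least two have codimension two. Any other $\tau$ has finitely many eigenlines, and each imposes $n\ge2$ conditions on $v$.
\end{proof}

If $f^*\Sigma$ is reduced, then $\tau$ is orthogonally diagonalizable, and
\begin{equation}\label{pf}
f(z)=c+\sum_{j=1}^d\frac{v_jv_j^\top}{z-t_j},\qquad v_j\in\C^n\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:gen}
A general map of positive degree is birational onto its image, and $f^*\cS$ is balanced. The classes $\Hs$ and $T$ are pulled back from big and semiample classes on $\Mbar_{0,0}(X,d)$. The points of $M$ with nontrivial automorphisms have codimension at least two.
\end{lemma}

\begin{proof}
In \eqref{pf}, the Lagrangian $f(t_j)$ meets the one defining $\Sigma$ in the line $\C v_j$. So for general $f$ the image meets $\Sigma$ in $d$ distinct points, and $f$ is birational. A direct sum of $n$ maps to $\LG(1,2)=\PP^1$ whose degrees differ by at most one is balanced, and this condition is open.

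Semiampleness follows by restriction from the Pl\"ucker space \cite{CHS09}. For a variable hyperplane $\Pi$, the Chow form of $f$ and the discriminant of $f^*\Pi$ are given by sections of $2\Hs$ and $T$. Each determines the image of a general $f$, the second one by biduality. Hence both classes are big.

A general point of a boundary divisor has no automorphisms, by the first assertion. Pointed maps with smooth domain and an automorphism of order $e>1$ factor through $z\mapsto z^e$ with $x_1=\infty$, and are parametrized by $M_{0,2}(X,d/e)$. Their codimension is at least $(n+1)(d-d/e)-1\ge2$.
\end{proof}

\section{Divisors Defined by Invariant Polynomials}\label{Sec2}

\begin{definition}
A nonzero polynomial $P$ in $x_2,\dots,x_k$, $t_1,\dots,t_d$ and the entries of $v_1,\dots,v_d$ is \emph{admissible} if it is invariant under simultaneous translation of the $x_a$ and $t_j$, and homogeneous when $x_a,t_j,v_j$ have weights $1,1,\frac12$. We attach to it the following numbers:
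\begin{itemize}
\item[-] its weight $w(P)$;
\item[-] its total degree $h_j(P)$ in $t_j$ and the entries of $v_j$;
\item[-] for $I\subset\{1,\dots,d\}$, the order $\nu_{A,I}(P)$ in $\eps$ after the substitution
\begin{equation}\label{sub}
x_a\mapsto\eps x_a\ \ (a\in A),\qquad (t_j,v_j)\mapsto(\eps t_j,\eps^{1/2}v_j)\ \ (j\in I).
\end{equation}
\end{itemize}
The \emph{class} of $P$ is
\[
[P]:=w(P)\,\psi+\frac1d\sum_jh_j(P)\,H_1-\sum_{A,i}\binom di^{-1}\sum_{|I|=i}\nu_{A,I}(P)\,\Delta_{A,i}.
\]
\end{definition}

Factors of admissible polynomials are admissible, $[PQ]=[P]+[Q]$, and $[P]$ is unchanged by permuting the indices $j$. If $y_j$ is any entry of $v_j$, then Lemma~\ref{lem:rel} gives
\begin{equation}\label{yj}
[y_j]=U/d .
\end{equation}

Let $M^\circ$ be the open locus where the domain is smooth and $f(x_1)\notin\Sigma$. There we put $x_1=\infty$ and regard $x_2,\dots,x_k$ as complex numbers. Call a nonzero polynomial $F(x,\tau,v)$ \emph{invariant} if it is $\mathrm O_d$--invariant and its restriction $P_F$ to $\tau=\mathrm{diag}(t_1,\dots,t_d)$ is admissible. By Proposition~\ref{prop:real} and normality, $F$ descends to the space of parametrized pointed maps. Dividing by affine changes of $z$, we obtain a section of $w(P_F)\psi$ on $M^\circ$. Let $D_F\subset M$ be the closure of its zero divisor.

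\begin{proposition}\label{prop:dict}
\leavevmode
\begin{enumerate}
\item For every invariant $F$ we have $D_F\equiv[P_F]$.
\item $\Eff(M)$ is generated by $H_1$, the $\Delta_{A,i}$ and the $D_F$.
\item $\Pic(M)_\Q$ is generated by $\psi$, $H_1$ and the $\Delta_{A,i}$, subject only to the relations
\begin{equation}\label{keel}
\psi\equiv\sum_{A\supset\{a,b\},\,i}\Delta_{A,i},\qquad 2\le a<b\le k.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We compute the order of the rational section $F$ along each divisor outside $M^\circ$. Start with general data in \eqref{pf}, and apply \eqref{sub} with $|I|=i$. After blowing up $(z,\eps)=(0,0)$ we get a family of stable maps with smooth total space. Its central fiber has the two components
\[
f_0(z)=c+\sum_{j\notin I}\frac{v_jv_j^\top}{z-t_j},\qquad f_0(0)+\sum_{j\in I}\frac{v_jv_j^\top}{y-t_j}\quad(y=z/\eps).
\]
This is a general point of $\Delta_{A,i}$, since such a point is transverse to $\Sigma$ and sends no special point to $\Sigma$. The arc is transverse to $\Delta_{A,i}$, and the coordinate $1/z$ trivializes $\psi$ along it. So $F$ has order $\nu_{A,I}(P_F)$ along $\Delta_{A,i}$.

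Next replace $(t_1,v_1)$ by $(t_1/\eps,v_1/\eps)$, and add $v_1v_1^\top/(\eps t_1)$ to $c$. The total effect on \eqref{pf} is to replace the term $j=1$ by
\[
\frac{v_1v_1^\top}{t_1(\eps-t_1z^{-1})}.
\]
This arc meets $\ev_1^*\Sigma$ transversally at a general point. As $F$ does not involve $c$, its order there is $-h_1(P_F)$. Since $P_F$ is $S_d$--symmetric, these orders agree with the averages in $[P_F]$.

(2) The translations of $\Sym_n$ form a unipotent subgroup of $\Sp_{2n}$. By Borel's fixed point theorem, every effective Cartier divisor is linearly equivalent to an effective divisor $D$ stable under this group. The pullback of $D|_{M^\circ}$ to the space of data $(c,x,\tau,v)$ has closure defined by a polynomial. This polynomial is independent of $c$, and is semi--invariant under $\mathrm O_d$ and under affine changes of $z$. Its square $F$ is therefore invariant, and $2D-D_F$ is effective and supported outside $M^\circ$.

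(3) Generation follows from (1) and (2), and \eqref{keel} is (1) for $F=x_a-x_b$. Any relation gives a rational section of a multiple of $\psi$ without zeros or poles on $M^\circ$. By the codimension statement in Proposition~\ref{prop:real}, its pullback is a Laurent monomial in the $x_a-x_b$. By the computation of orders in (1), the relation is a combination of those in \eqref{keel}.
\end{proof}

If $P(x,t)$ is admissible and involves only the $x_a$ and one variable $t=t_j$, then $F=\det P(x,\tau)$ is invariant, with $P_F=\prod_jP(x,t_j)$. Hence $D_F\equiv d[P]$. For $P=t-x_a$ we have $D_F=\ev_a^*\Sigma$, so
\begin{equation}\label{Ha}
H_a\equiv d[t-x_a]=d\psi+H_1-\sum_{A\ni a,\,i}i\,\Delta_{A,i}.
\end{equation}
Up to scalars, the irreducible $P(x,t)$ that are not differences of two variables are the equations of the prime divisors $Z\subset M_{0,k+1}$. There are none for $k\le2$. We define
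\[
N_Z:=D_{\det P(x,\tau)}\equiv d[P].
\]

\section{The Effective Cone}\label{Sec3}

Put $\mathcal C_0:=\langle H_1,\dots,H_k,U,\Delta_{A,i}\rangle$, and let $\mathcal C$ be generated by $\mathcal C_0$ and all the norms.

\subsection{Elimination of poles}
Write $P\succeq Q$ if $w(P)=w(Q)$, $h_j(P)\ge h_j(Q)$ and $\nu_{A,I}(P)\le\nu_{A,I}(Q)$ for all $j,A,I$. In this case
\begin{equation}\label{dom}
[P]-[Q]\in\langle H_1,\Delta_{A,i}\rangle .
\end{equation}

\begin{theorem}\label{thm:elim}
For every admissible $P$ we have $[P]\in\mathcal C$. Consequently $\Eff(M)\subset\mathcal C$, with equality if $d\le n$.
\end{theorem}

\begin{proof}
Expand $P=\sum_\mu P_\mu(x,t)v^\mu$ in monomials in $v$. For any nonzero term we have $P\succeq P_\mu v^\mu$. By \eqref{yj} and \eqref{dom}, we may thus assume that $P$ does not involve $v$.

We use induction on the number of variables $t_j$ occurring in $P$, and we may assume $P$ irreducible. If at most one occurs, then $d[P]$ is $0$, some $H_a$, or a norm. Suppose that at least two occur.

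\emph{Case 1: $P$ has degree $m\ge2$ in some $t_j$.} Let $Q$ be its discriminant with respect to $t_j$. It is nonzero because $P$ is irreducible, and it is translation invariant. We claim that
\begin{equation}\label{disc}
P^{2m-2}\succeq Q\,y_j^{2m(m-1)}.
\end{equation}
The discriminant is a form of degree $2m-2$ in the coefficients of $P$. This gives the inequality for $h_l$ when $l\ne j$, while $h_j$ equals $2m(m-1)$ on both sides. Rescaling $t_j$ by $\eps$ multiplies the discriminant by $\eps^{m(m-1)}$, and rescaling $v_j$ by $\eps^{1/2}$ multiplies $y_j^{2m(m-1)}$ by the same factor. So if \eqref{sub} turns $P$ into $P_\eps$, then it turns the right side of \eqref{disc} into
\[
\mathrm{disc}_{t_j}(P_\eps)\,y_j^{2m(m-1)},
\]
whether or not $j\in I$. This is divisible by $\eps^{(2m-2)\nu_{A,I}(P)}$. Rescaling all variables shows in the same way that both sides are homogeneous of the same weight. This proves \eqref{disc}.

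\emph{Case 2: $P$ has degree at most one in every $t_j$.} Choose two variables $t_j,t_l$ that occur, and write
\[
P=p_{11}t_jt_l+p_{10}t_j+p_{01}t_l+p_{00},\qquad Q:=p_{11}p_{00}-p_{10}p_{01}.
\]
If $Q=0$, then over the field of rational functions in the other variables $P$ is a product of a nonconstant polynomial in $t_j$ and one in $t_l$. This contradicts Gauss's lemma, so $Q\neq0$. The polynomial $Q$ is translation invariant and quadratic in the coefficients, and it is multiplied by $\eps$ when $t_j$ or $t_l$ is rescaled by $\eps$. The argument of Case 1 gives
\[
P^2\succeq Q\,y_j^2y_l^2 .
\]

In both cases $Q$ involves fewer of the variables $t_j$ than $P$ does. Hence $[Q]\in\mathcal C$, and $[P]\in\mathcal C$ by \eqref{yj} and \eqref{dom}.

Proposition~\ref{prop:dict} now gives $\Eff(M)\subset\mathcal C$. If $d\le n$, let $F$ be the square of a $d\times d$ minor of $v$. It is invariant and homogeneous of degree two in each column, so $D_F\equiv2U$. Thus all the generators of $\mathcal C$ are effective.
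\end{proof}

\subsection{Dependence on the number of markings}

\begin{lemma}\label{lem:norm}
Suppose that on $\Mbar_{0,k+1}$ the class of $\overline Z$ is a nonnegative combination of $\overline Z_1,\dots,\overline Z_r$ and boundary divisors. Then $N_Z\in\mathcal C_0+\langle N_{Z_1},\dots,N_{Z_r}\rangle$.
\end{lemma}

\begin{proof}
Index the boundary divisors $\delta_J$ by the sets $J$ of between $2$ and $k-1$ of the variables $x_2,\dots,x_k,t$. By Kapranov's birational morphism $\Mbar_{0,k+1}\to\PP^{k-2}$ \cite{Kap93}, the nonzero sections of $w\psi_1$ are the admissible $P(x,t)$ of weight $w$. The order $\nu_J(P)$ of such a section along $\delta_J$ is its order under rescaling the variables in $J$.

Let $P$ and $P_l$ be the equations of $Z$ and $Z_l$. Write $e\overline Z\sim\sum e_l\overline Z_l+\sum e_J\delta_J$ with nonnegative integers and $e>0$. The effective divisor
\[
\sum e_l\overline Z_l+\sum\bigl(e_J+e\nu_J(P)\bigr)\delta_J
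\]
has class $ew(P)\psi_1$. Its equation $P'$ is a product of the $P_l$ and of differences of variables, with $\nu_J(P')\ge\nu_J(P^e)$.

On polynomials in $x$ and $t$, each $\nu_{A,I}$ is $0$, or $w$, or some $\nu_J$. Moreover, the degree in $t$ is $w-\nu_{\{x_2,\dots,x_k\}}$. Hence $P^e\succeq P'$, and we conclude by \eqref{dom} and \eqref{Ha}.
\end{proof}

\begin{proposition}\label{prop:k5}
If $k\ge5$, then $\Eff(M)\not\subset\mathcal C_0$.
\end{proposition}

\begin{proof}
Call a pair $\{a,b\}$ mixed if $a\in\{2,3\}$ and $b\in\{4,5\}$. Define a linear form $\gamma$ by $\gamma(\psi)=1$ and $\gamma(H_1)=3d/2$, with value $1$ on $\Delta_{\{a,b\},d}$ for the four mixed pairs, value $1$ on $\Delta_{\{a,b\},0}$ for all other pairs, and value $0$ on the remaining boundary divisors. It respects \eqref{keel}, so it is well defined. By Lemma~\ref{lem:rel} and \eqref{Ha} we have $\gamma(U)=0$ and $\gamma(H_a)\ge d/2$. Thus $\gamma\ge0$ on $\mathcal C_0$.

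Consider the Keel--Vermeire polynomial \cite{Ver02}
\[
P=(t-x_2)(t-x_3)-(t-x_4)(t-x_5).
\]
It has weight $2$ and degree $1$ in $t$. It has order $1$ when $t$ and a mixed pair are rescaled, and order $0$ when only two of the $x_a$ are rescaled. So its norm satisfies $\gamma(d[P])=2d+\frac{3d}2-4d<0$.
\end{proof}

\subsection{Degrees larger than $n$}
In this subsection $k=1$. By Proposition~\ref{prop:dict} and Lemma~\ref{lem:rel}, the classes $U,H_1,\Delta_1,\dots,\Delta_{d-1}$ form a basis of $N^1(M)$.

\begin{lemma}\label{lem:pencil}
Let $[f,x_1]\in M$ have smooth domain, and let $\OO(-m)$ be a summand of $f^*\cS$ of least degree. There is an irreducible curve $C$ through $[f,x_1]$ with
\[
\psi\cdot C=0,\quad H_1\cdot C=1,\quad \Delta_1\cdot C=2m,\quad \Delta_i\cdot C=0\ \ (i>1),\quad U\cdot C=1-m .
\]
\end{lemma}

\begin{proof}
Write $f^*\cS=S'\oplus\OO(-m)$, and put $G=S'^\perp/S'$. This symplectic bundle of rank two fits in an exact sequence
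\[
0\to\OO\xrightarrow{s_0}G(m)\to\OO(2m)\to0 .
\]
Choose a section of $\OO(2m)$ with simple zeros different from $x_1$, and lift it to a section $s_1$ of $G(m)$. On $\PP^1\times\PP^1$, the section $\lambda s_0+\mu s_1$ vanishes at $2m$ reduced points. On their blow--up it spans a line subbundle of $G$, whose preimage in $S'^\perp$ is Lagrangian. We obtain a morphism to $X$ with $H=\OO(d,1)-\sum E_l$, where the $E_l$ are the exceptional curves. With the constant section $x_1$, this is a family of stable maps whose $2m$ nodes each cut off an unmarked line. The intersection numbers follow, the last one from Lemma~\ref{lem:rel}.
\end{proof}

\begin{theorem}\label{thm:unstable}
If $d>n$, then $U$ is not pseudoeffective and $\overline{\Eff}(M)$ is not simplicial.
\end{theorem}

\begin{proof}
Write $d=ne-s$ with $0\le s<n$, so that $e\ge2$. For a general map, $f^*\cS\cong\OO(1-e)^{s}\oplus\OO(-e)^{n-s}$. Lemma~\ref{lem:pencil} gives a moving curve $C_0$ with $U\cdot C_0=1-e<0$. This proves the first assertion.

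We next construct a pointed analogue of the unbalanced divisors of \cite{CS06}. Put $\mathcal F=\cS((e-1)\sigma)$. Restriction to $\sigma$ and a general projection $\C^{2n}\to\C^s$ give a morphism $R\pi_*\mathcal F\to\C^s\otimes\OO((1-e)\psi)$. It is a quasi--isomorphism at a general point. Its determinant therefore defines an effective divisor $\Theta$ of class $-c_1(R\pi_*\mathcal F)-s(e-1)\psi$. Filtering $\mathcal F$ by the order of pole along $\sigma$, we find
\[
\Theta\equiv U+(e-1)\Bigl(H_1+\frac{d-s}2\,\psi\Bigr).
\]
Its $H_1$--coordinate in our basis is $(e-1)s/d$. For the curves of Lemma~\ref{lem:pencil} we have $\Theta\cdot C=e-m$.

Suppose that $\overline{\Eff}(M)$ is simplicial. The classes $H_1$ and $\Delta_i$ are extremal in it, because they are extremal in the larger cone $\mathcal C=\mathcal C_0$. So there is exactly one more extremal ray. The effective class $\Hs$ has positive $U$--coordinate and zero $H_1$--coordinate. Hence the remaining ray is spanned by a class
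\[
R=U+\sum r_i\Delta_i .
\]
If $s>0$, then $\Theta-\frac{(e-1)s}dH_1$ is pseudoeffective. Its degree on $C_0$ is negative, a contradiction.

Let $s=0$. Then $\Theta\equiv eU+\frac{e-1}2\sum i\Delta_i$, and $\Theta$ is supported where $\mathcal F$ has cohomology. At a general point of $\Delta_n$, the bundle $\mathcal F$ is $\OO^n$ on the marked component and $\OO(-1)^n$ on the other, so it has no cohomology. Let $\Theta^0$ be obtained from $\Theta$ by removing its boundary components. It follows that $\Theta^0$ has $U$--coordinate $e$ and $\Delta_n$--coordinate $n(e-1)/2$.

Let $D$ be a component of $\Theta^0$, and let $C$ be the curve of Lemma~\ref{lem:pencil} through a general point of $D$. Every prime divisor other than $D$ has nonnegative degree on $C$. Since $m>e$ there, we get $\Theta\cdot C<0$, hence $D\cdot C<0$, and hence $R\cdot C<0$. Approximating $R$ by effective classes and separating the multiples of $D$, we can write $R=bD+R'$ with $b\ge0$, $R'$ pseudoeffective and $R'\cdot C\ge0$. Then $b>0$, and by extremality $D$ is proportional to $R$. Thus $\Theta^0\equiv eR$, and
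\[
r_n=\frac{n(e-1)}{2e}=\frac{n(d-n)}{2d}.
\]
By Lemma~\ref{lem:rel}, this is the $\Delta_n$--coordinate of $\Hs/d$. Therefore $\Hs-\eps\Delta_n$ is not pseudoeffective for any $\eps>0$. But $\Hs$ is big on $\Mbar_{0,0}(X,d)$, and $\Delta_n$ lies over a boundary divisor of that space. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The class $U$ is pulled back from the one--pointed space, so for $d>n$ it is not pseudoeffective for any $k$. Part (1) thus follows from Theorem~\ref{thm:elim} and Lemma~\ref{lem:norm}. The effective cones of $\Mbar_{0,4}$ and $\Mbar_{0,5}$ are generated by the boundary. That of $\Mbar_{0,6}$ is generated by the boundary and the fifteen Keel--Vermeire divisors \cite{HT02}. With Proposition~\ref{prop:k5} this gives (2). Part (3) follows from (2) and Theorem~\ref{thm:unstable}.
\end{proof}

\section{The Nef Cone and Positivity of the Anticanonical Class}\label{Sec4}

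The stack of stable maps is smooth over the stack of prestable curves, whose canonical class is $\sum\psi_a-2\Delta$, with relative tangent bundle $\pi_*T_X$; see \cite{dJS17}. For a bundle $E$ of rank $r$ we have
\begin{equation}\label{sym}
c_1(\Sym^2E)=(r+1)c_1(E),\qquad \ch_2(\Sym^2E)=\tfrac12c_1(E)^2+(r+2)\ch_2(E).
\end{equation}
Applying \eqref{GRR} to $T_X=\Sym^2\cS^\vee$ gives
\begin{equation}\label{K}
-K_M\equiv\Hs+(n+1)U+2\Delta-\sum\psi_a .
\end{equation}
By Lemma~\ref{lem:gen}, this also holds on the coarse space.

Fix a line $\ell\subset X$ and a point $p\in\ell$. Following \cite{CHS09}, define
\[
\alpha\colon\Mbar_{0,k+d}\to M
\]
by contracting a curve to $p$ and attaching a copy of $\ell$ at each of its last $d$ markings. The classes $H_a$, $\Hs$ and $T$ pull back to zero under $\alpha$.

Each of the following families has a section mapping to $p$. Along this section we glue a fixed stable map with smooth domain, carrying the remaining degree and markings.
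\begin{itemize}
\item[-] $\beta_a$: the marking $x_a$ moves along $\ell$. The surface is $\ell\times\ell$ blown up at $(p,p)$. There is one singular fiber, the gluing section has square $-1$, and $\psi_a$ has degree $-1$.
\item[-] $\beta_H$: a line runs through the ruling of a quadric cone with vertex $p$ in some $\LG(2,4)\subset X$. The surface is $\mathbb F_2$, and the section has square $-2$.
\item[-] $\beta_T$: a double cover of $\ell$ varies. The surface is $\PP^2$ blown up at five general points, mapped to $\ell$ by the conics through four of them and fibered by the lines through the fifth. There are four singular fibers, and the section is the fifth exceptional curve. If $(k,d)=(1,2)$, nothing is glued and this section is $x_1$.
\end{itemize}
Put $\kappa=1$ if $(k,d)=(1,2)$, and $\kappa=0$ otherwise. The degrees are as follows.
\[
\begin{array}{c|cccccc}
 &H_b&\Hs&T&U&2\Delta-\sum\psi_b&-K_M\\ \hline
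\beta_a&\delta_{ab}&0&0&0&1&1\\
\beta_H&0&1&0&1&-4&n-2\\
\beta_T&0&0&2&-1&6+\kappa&5+\kappa-n
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Put $Y=\Mbar_{0,k+d}/S_d$. For a hyperplane $\Pi$, marking the domain by $f^*\Pi$ and stabilizing defines $\rho_\Pi\colon M\dashrightarrow Y$. Let $M_\Pi$ be the open set where $f^*\Pi$ is finite and avoids the nodes, and where at most one pair of the $k+d$ points coincides. The map $\rho_\Pi$ is regular on $M_\Pi$. Indeed, $M$ is normal, and after a finite cover ordering the points, two colliding sections are separated by Knudsen stabilization.

Define $j(D)=\rho_\Pi^*D$ for general $\Pi$. As $\Pic(M)$ is discrete, this class does not depend on $\Pi$. Each point of $M$ lies in $M_\Pi$ for general $\Pi$. So $j$ takes ample classes to semiample classes, and nef classes to nef classes.

For general $\Pi$, the image of $\alpha$ and all the test curves lie in $M_\Pi$. The map $\rho_\Pi\alpha$ is the quotient map. The map $\rho_\Pi$ contracts each test curve, since the moving component acquires at most three special points. By the table, $j$ is injective, and its image is independent of $H_1,\dots,H_k,\Hs,T$.

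We check that together they span $N^1(M)$. By Proposition~\ref{prop:dict}(3), a basis consists of $\psi$, $H_1$ and the $\Delta_{A,i}$ other than the $\Delta_{\{a,b\},0}$. For $k+d\ge4$, Kapranov's basis gives a basis of $N^1(Y)$ consisting of $\psi_1$ and one class for each $(A,i)$ with $3\le|A|+i\le k+d-2$. The remaining elements $H_1$, $\Delta_1$, $\Delta_2$, $\Delta_{\{a\},1}$ number $k+2$, as required. For $(k,d)=(1,2)$ the two ranks are $3$ and $0$.

All the generators in the statement are nef. The converse follows by restriction to the test curves and pullback by $\alpha$.
\end{proof}

By Lemma~\ref{lem:gen}, a nef class is big if it has positive degree on every $\beta_a$ and on at least one of $\beta_H,\beta_T$. Indeed, $\sum H_a$ is big on a general fiber of $M\to\Mbar_{0,0}(X,d)$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
A one--dimensional stratum $\beta\subset\Mbar_{0,k+d}$ determines a partition of the markings into four parts. Let $m$ be the number of parts that do not consist of a single $x_a$. In $\alpha(\beta)$, each of these is attached at a persistent node with normal degree $-1$. The other $4-m$ parts have $\psi_a$ of degree one, and the moving component degenerates three times. Hence
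\begin{equation}\label{Fcurve}
-K_M\cdot\alpha_*\beta=2(3-m)-(4-m)=2-m .
\end{equation}
If $d\ge3$ or $k\ge3$, take as parts $x_1$, two single lines, and the rest. Then $m=3$, so $-K_M$ is not nef. If $d=2$ and $k\le2$, then $\alpha^*K_M\equiv0$, and the table gives
\[
-K_M\equiv\sum_aH_a+(n-2)\Hs+\frac{7-k-n}2\,T .
\]
This class is nef exactly when $n+k\le7$, and it is then big. By part (1), it is ample exactly when $k=1$ and $3\le n\le5$.
\end{proof}

\begin{remark}\label{rem:n2}
For $(k,d)=(1,2)$ and $n\ge3$, this agrees with \cite[Theorem C]{FMW}. For $n=2$ we obtain $H_1+2T$, whereas that theorem gives $H_1+\Hs+\frac32T$. The difference is $U$. This is the ramification class of the unpointed stack over its coarse space, and it does not contribute in the pointed case, by Lemma~\ref{lem:gen}. Since $K_M\cdot\beta_H=0$, the space $\Mbar_{0,1}(\LG(2,4),2)$ is weak Fano but not Fano.
\end{remark}

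\begin{proof}[Proof of Theorem~\ref{thm:B}(3)]
Put $\Gamma=\frac12(\Delta_1+\Delta_3)$, where $\Delta_3$ is present only for $(k,d)=(2,3)$. The pair $(M,\Gamma)$ is klt. Consider
\[
L_r:=\Hs+(r+1)U+2\Delta-\sum\psi_a-\Gamma,\qquad r=2,3 .
\]
We have $\Gamma\cdot\beta_a\le\frac12$, $\Gamma\cdot\beta_H=-1$ and $\Gamma\cdot\beta_T=2$. Thus
\[
L_r\cdot\beta_a\ge\tfrac12,\qquad L_r\cdot\beta_H=r-1,\qquad L_r\cdot\beta_T\ge3-r .
\]
Since $k+d\le5$, the cone of curves of $\Mbar_{0,k+d}$ is generated by strata. Write $x$ for one of the first $k$ markings and $\ell$ for one of the others. By \eqref{Fcurve} and the same count of nodes for $\Gamma$, the degrees of $\alpha^*L_r$ on the strata are:
\[
\begin{array}{c|l}
(k,d)&\text{partition and degree}\\ \hline
(2,2)&x|x|\ell|\ell:\ 1\\
(1,3)&x|\ell|\ell|\ell:\ \frac12\\
(3,2)&xx|x|\ell|\ell:\ 0,\qquad x\ell|x|x|\ell:\ \frac12,\qquad \ell\ell|x|x|x:\ 1\\
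(2,3)&xx|\ell|\ell|\ell:\ 0,\qquad x\ell|x|\ell|\ell:\ 0,\qquad \ell\ell|x|x|\ell:\ 0
\end{array}
\]
So $L_r$ is nef and big for every $n$. For $n\le3$ we have $L_n=-(K_M+\Gamma)$, and $M$ is of Fano type.

For $n>3$ we reduce to a smaller target, as is done for projective spaces in \cite{Mas26}. Let $\mathcal K$ be the tautological bundle on the isotropic Grassmannian $\SG(n-3,2n)$, and put $\eta=c_1(\mathcal K^\vee)$. Let $\widetilde M\to\SG(n-3,2n)$ be the bundle with fibers $\Mbar_{0,k}(\LG(\mathcal K^\perp/\mathcal K),d)$, and let $\widetilde\Gamma$ be defined on it as above. The natural morphism $\mu\colon\widetilde M\to M$ is surjective, since $\ker v^\top$ gives a subspace of dimension at least $n-d\geq n-3$ common to all the $f(z)$.

The base has anticanonical class $(n+4)\eta$. Applying \eqref{GRR} and \eqref{sym} with $E=(\cS/\mathcal K)^\vee$, we obtain
\[
-(K_{\widetilde M}+\widetilde\Gamma)\equiv\mu^*L_3-(d+4)\eta+(n+4)\eta=\mu^*L_3+(n-d)\eta .
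\]
The class $\mu^*L_3$ is nef, and big on the fibers, so this class is nef and big. Hence $\widetilde M$ is of Fano type. Normal projective images of varieties of Fano type are of Fano type \cite{FG12}, so $M$ is too. It is a Mori dream space by \cite[Corollary 1.3.2]{BCHM10}.
\end{proof}

\section{Automorphisms}\label{Sec5}

Recall that $\mathscr G:=\Aut(X)=\PSp_{2n}$ \cite{Dem77}. Let $\mathscr B\subset\mathscr G$ be a Borel subgroup. In the definition of $\alpha$, take $p\in\ell$ to be its Schubert point and Schubert line.

\begin{lemma}\label{lem:fixed}
The fixed locus of $\mathscr B$ in $M$ is the image of $\alpha$.
\end{lemma}

\begin{proof}
The image of $\alpha$ is pointwise fixed. Conversely, the image of a fixed stable map is a $\mathscr B$--stable curve, so it is $\ell$. The images of the special points and the branch points of the noncontracted components form a finite $\mathscr B$--stable set, which must be $\{p\}$. So each noncontracted component is unramified over $\ell\setminus\{p\}$. It therefore maps isomorphically to $\ell$ and has a single special point. Such a stable map lies in the image of $\alpha$.
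\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The group $\mathscr G\times S_k$ acts faithfully on $M$. We first show that an automorphism $\varphi$ whose pullback preserves $\ker\alpha^*\subset N^1(M)$ belongs to this group.

By Theorem~\ref{thm:B}(1), $\varphi^*$ permutes the extremal rays of
\[
\ker\alpha^*\cap\Nef(M)=\langle H_1,\dots,H_k,\Hs,T\rangle .
\]
The $H_a$ have Iitaka dimension $\dim X$. By Lemma~\ref{lem:gen}, $\Hs$ and $T$ have the larger Iitaka dimension $\dim X+(n+1)d-3$. After permuting the markings, we may therefore assume that $\varphi^*$ fixes the ray of each $H_a$ and preserves $\langle\Hs,T\rangle$. As $\ev_a$ has connected fibers, there are $g_a\in\mathscr G$ with $\ev_a\circ\varphi=g_a\circ\ev_a$.

The contraction defined by $\Hs+T$ is the forgetful map to $\Mbar_{0,0}(X,d)$ followed by a birational morphism. Its general fiber consists of all the markings of a general rational curve $C\subset X$. The automorphism $\varphi$ sends this fiber to that of another general curve $C'$, and applying $\ev_a$ gives $g_a(C)=C'$ for every $a$. Thus $g_1^{-1}g_a$ preserves the image cycle of a general stable map, hence of every stable map. It then preserves every line, and so every point of $X$. Therefore all the $g_a$ are equal. A general point of $M$ is determined by its image curve and its evaluations, so $\varphi=g_1$.

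The identity component $\Aut^0(M)$ acts trivially on $N^1(M)$. By what we have just proved, $\Aut^0(M)=\mathscr G$. An arbitrary automorphism $\varphi$ therefore normalizes $\mathscr G$. After composing with an element of $\mathscr G$, it normalizes $\mathscr B$. By Lemma~\ref{lem:fixed} it then preserves the image of $\alpha$, hence also $\ker\alpha^*$. So $\varphi\in\mathscr G\times S_k$.
\end{proof}

\section{Orthogonal Grassmannians}\label{Sec6}

Now let $X=\OG^+(n,2n)$. Let $H$ be the spinor class, with respect to which degrees are measured, and let $\Sigma\in|H|$ be the complement of the cell of skew--symmetric matrices. Put $U=-\frac12\pi_*(H\omega)$. The first formula of Lemma~\ref{lem:rel} holds with the same proof.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
A map of degree $d$ has Pl\"ucker degree $2d$. In the proof of Proposition~\ref{prop:real}, the identity $f=-f^\top$ now makes $g$ skew--symmetric; compare \cite{HS13}. Thus
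\[
f(z)=c+v(z-\tau)^{-1}J_{2d}v^\top,
\]
where $J_{2d}$ is the standard symplectic matrix, $\tau J_{2d}$ is skew--symmetric and $v\in\Mat_{n\times2d}$. The data are unique up to $\Sp_{2d}$. A general $\tau$ is conjugate to $\mathrm{diag}(t_1I_2,\dots,t_dI_2)$. So \eqref{pf} holds with residues $v_jJ_2v_j^\top$, where $v_j\in\Mat_{n\times2}$.

The residues are still quadratic in $v_j$. Hence the definitions of Section~\ref{Sec2} and the proofs of Proposition~\ref{prop:dict}(1) and (2) apply, with $\Sp_{2d}$ in place of $\mathrm O_d$. The norm of $P(x,t)$ is defined by writing $\prod_jP(x,t_j)$ as a polynomial in $x$ and the traces of the powers of $\tau$. The elimination in Theorem~\ref{thm:elim} and Lemma~\ref{lem:norm} use $v$ only through \eqref{yj}, so they are unchanged.

It remains to see that $U$ is effective. Since $2d\le n$, the matrix $v$ has a $2d\times2d$ minor. This minor is $\Sp_{2d}$--invariant and homogeneous of degree two in each $v_j$, so it defines a divisor of class $2U$.
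\end{proof}

\end{document}
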